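\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}{Question}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PG}{\mathrm{PG}}

\title{No Switching for the Strongly Regular Collinearity Graphs of Type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma_0$ be the strongly regular collinearity graph of the building of type $E_6$ over a field of order $q$.
We show that for large $q$ a graph with the same spectrum is isomorphic to $\Gamma_0$ as soon as it contains a fraction $q^{-1/15}$ of the edges of $\Gamma_0$.
So switching cannot produce a new graph from $\Gamma_0$, which answers a question of Ihringer negatively for large $q$.
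For every $q$ we show that $\Gamma_0$ is determined by its spectrum and the neighborhood of a single vertex.
\end{abstract}

\section{Introduction}

Many strongly regular graphs have been obtained by changing a few adjacencies of a classical graph.
Abiad and Haemers \cite{AH} applied Godsil--McKay switching \cite{GM} to the binary symplectic graphs.
Ihringer \cite{I} found a switching for the collinearity graphs of all finite classical polar spaces of rank at least $3$ and posed four questions.
On three of them much is now known.
Brouwer, Ihringer and Kantor \cite{BIK} obtained hyperexponentially many graphs with the parameters of polar spaces.
Ihringer and Munemasa \cite{IM} and Ihringer and Simoens \cite{IS} explained such constructions by general switching methods.
Qiao, Xia, Ge and Koolen \cite{QXGK} found new distance-regular graphs with the parameters of dual polar graphs.
The remaining question \cite[Question 2]{I} is whether a similar method gives many graphs with the parameters of the collinearity graph $\Gamma_0$ of $E_6(q)$.
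We know of no earlier result in either direction.

We show that for large $q$ no such method gives even one new graph.
By a \emph{switching on a set $Y$} of vertices we mean any cospectral graph on the same vertex set which agrees with the given graph outside $Y$.
This includes all switchings mentioned above.
Our main result (Theorem \ref{thm:main}) is that for large $q$ every switching of $\Gamma_0$ is isomorphic to $\Gamma_0$, even if $Y$ contains all but a fraction $q^{-1/8}$ of the vertices.
The same holds for any cospectral graph which retains a fraction $q^{-1/15}$ of the edges, wherever they lie.

Another source of new graphs is to keep the neighborhood of one vertex and to rebuild the rest.
This works for some generalized quadrangles \cite{DG} and, for even $q$, for the half-spin graph $D_{5,5}(q)$ (see the proof of \cite[Lemma 4.1]{QXGK}).
We show that it fails for $\Gamma_0$, for every $q$ (Theorem \ref{thm:local}).
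Unlike the classical characterizations of the $E_6$ geometry \cite{Coop}, whose axioms hold at all points, this needs a hypothesis at one vertex only.

Buildings of rank at least $3$ give four families of strongly regular collinearity graphs: polar spaces, line Grassmannians, $D_{5,5}(q)$ and $E_6(q)$.
The first two can be switched on a small set \cite{I,IM}, and we give such a switching for the third (Theorem \ref{thm:spin}).
So $E_6$ is the only exception.
We do not decide whether $\Gamma_0$ is determined by its parameters alone, and we do not compute how large $q$ must be in Theorem \ref{thm:main}.

The main tool is a description of the small sets of $\Gamma_0$ with many edges.
It is an analogue of the theorems of Friedgut, Kalai and Naor \cite{FKN} and of Khot, Minzer and Safra \cite{KMS}, but its proof is a double count which uses the self-duality of $E_6$.
Our use of expansion in local graphs follows ideas from high-dimensional expansion \cite{EK}.
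Theorem \ref{thm:local} starts from the Euclidean representation, as in \cite{CGS}.

Section \ref{sec:prelim} collects the facts that we need, and Section \ref{sec:dense} treats sets with many edges.
We prove the two rigidity theorems in Sections \ref{sec:main} and \ref{sec:local}.
Section \ref{sec:spin} contains the switching for $D_{5,5}(q)$, and Section \ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Facts stated without proof can be found in \cite[Sections 9.4 and 10.8]{BCN} and \cite[Chapters 1--3 and Section 4.9]{BvM}.
Dimensions are vector space dimensions. We put
\[
 [n]=\frac{q^n-1}{q-1},\qquad m=q^3+1,\qquad \mu=m[4],\qquad \kappa=q(q^2+1)[3].
\]

\subsection{Eigenvalues}

A graph cospectral with a strongly regular graph is strongly regular with the same parameters.
We write $N(x)$ for the set of neighbors of $x$ and $e(S,T)$ for the number of \emph{ordered} adjacent pairs in $S\times T$, and we put $e(S)=e(S,S)$.
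The \emph{local graph} at $x$ is the graph induced on $N(x)$.
A set is \emph{convex} if it contains the common neighbors of any two of its non-adjacent vertices.
Non-adjacent vertices are always distinct.

\begin{lemma}\label{lem:mix}
Consider a connected $d$-regular graph on $n$ vertices with second largest eigenvalue $\rho$, whose smallest eigenvalue is at least $-\rho$.
For sets of vertices $S$ and $T$ the following holds.
\begin{enumerate}
\item[(i)] $\sum_x\big(|N(x)\cap S|-d|S|/n\big)^2\le\rho^2|S|$ and $\big|e(S,T)-d|S||T|/n\big|\le\rho\sqrt{|S||T|}$.
\item[(ii)] The graph induced on $S$ has average valency at most $\rho+(d-\rho)|S|/n$. It is regular of this valency if the characteristic vector of $S$ is a constant plus a $\rho$-eigenvector.
\end{enumerate}
\end{lemma}

\subsection{The Half-Spin Graph}

The vertices of $\Delta=D_{5,5}(q)$ are the generators of one class of $O^+(10,q)$.
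Two of them are adjacent if they meet in dimension $3$. Otherwise they meet in a point.
The graph $\Delta$ is strongly regular with
\[
 v_1=m[8],\qquad k_1=q(q^2+1)[5],\qquad \lambda_1=q-1+q^2(q+1)[3],\qquad \mu_1=(q^2+1)[3].
\]
Its other eigenvalues are $r_1=q^3[3]-1$, with multiplicity $f_1=q^7+q^5+q^4+q^3+q$, and $-q^2-1$.
Its local graph is the $q$-clique extension of the Grassmann graph $J_q(5,2)$ and has second largest eigenvalue $q^4+q^3-1$.

For a totally singular subspace $U$ let $\Delta_U$ be the set of vertices containing $U$.
If $\dim U=3$, then $\Delta_U$ is a \emph{line} of $\Delta$.
If $\dim U=2$, then $\Delta_U$ is a $\PG(3,q)$, which we call a \emph{solid}.
For a point $x$ the set $\Delta_x$ is convex and, by triality, a polar space $O^+(8,q)$.
The solids $\Delta_U$ with $x\subseteq U$ form one class $\cG_x$ of its generators.
Two members of $\cG_x$ are disjoint or meet in a line, and meeting makes $\cG_x$ the collinearity graph of $x^\perp/x$.
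For points $x\ne x'$ the set $\Delta_x\cap\Delta_{x'}$ is a solid if $x\perp x'$ and is empty otherwise.

\begin{lemma}\label{lem:convex}
A convex set $S$ of $\Delta$ which contains two non-adjacent vertices of $\Delta_x$ contains $\Delta_x$.
\end{lemma}
\begin{proof}
We work in the polar space $\Delta_x$. Let $a,b\in S$ be non-adjacent.
Every neighbor of $a$ lies on a line $az$, where $z$ is a common neighbor of $a$ and $b$.
There are two non-adjacent common neighbors of $a,b,z$. They lie in $S$ and are adjacent to all points of $az$.
So $S$ contains all neighbors of $a$.
Each of these has a non-neighbor in $S$, so we can repeat the argument.
\end{proof}

The half-spin module $W=\mathbb{F}_q^{16}$ embeds the points and lines of $\Delta$ in $\PG(W)$.
Each hyperplane of $W$ misses $q^{10}$ or $q^{10}+q^7$ vertices of $\Delta$.

\begin{lemma}[Shult \cite{Shult}]\label{lem:shult}
A proper subset of $\Delta$ which contains one or all points of each line is the intersection of $\Delta$ with a hyperplane of $W$.
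\end{lemma}

\begin{lemma}\label{lem:span}
A subspace $U$ of $W$ of codimension $j\in\{1,2\}$ is spanned by the vertices of $\Delta$ in it.
\end{lemma}
\begin{proof}
Let $w(H)$ be the number of vertices outside the hyperplane $H$.
The number of vertices outside $U$ is $q^{1-j}\sum_{H\supseteq U}w(H)$.
Subtract this from the same expression for a hyperplane $U'$ of $U$.
We find at least $q^{10}-(1-q^{-j})(q^{10}+q^7)>0$ vertices in $U\setminus U'$.
\end{proof}

\subsection{The Geometry of Type \texorpdfstring{$E_6$}{E6}}

Let $X$ be the point set of $E_{6,1}(q)$ and $\Gamma_0$ its collinearity graph.
We write $N_0$ and $e_0$ for neighbors and edge counts in $\Gamma_0$.
The graph is strongly regular with parameters $(v,k,\lambda,\mu)$, where
\[
 v=(q^8+q^4+1)[9],\qquad k=qm[8],\qquad \lambda=q-1+qk_1 .
\]
Its other eigenvalues are $r=q^4[5]-1$, with multiplicity $f=q^{11}+q^8+q^7+q^5+q^4+q$, and $-m$.
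We use the following properties.
\begin{enumerate}
\item[(E1)] The local graph is the $q$-clique extension of $\Delta$.
\item[(E2)] Two non-adjacent points lie in a unique \emph{symp}. This is a convex subspace isomorphic to $O^+(10,q)$. Two adjacent points lie in $[5]$ symps.
\item[(E3)] The neighbors in a symp of a point outside it form the empty set or a generator. The generators that occur are those of one class, and each occurs $q^5$ times.
\item[(E4)] Two symps meet in a point or in a generator. Call them adjacent in the second case. This gives a graph isomorphic to $\Gamma_0$, whose symps are the sets of symps through a point.
\item[(E5)] The automorphism group is transitive on the ordered triangles that do not lie on a line.
\end{enumerate}
We apply Lemma \ref{lem:mix} to the following graphs, where $\approx$ indicates the leading term in $q$.
The last graph is induced on the common neighbors of two non-adjacent points.
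\begin{center}
\begin{tabular}{llll}
\toprule
graph & vertices & valency & $\rho$\\
\midrule
$\Gamma_0$ & $v\approx q^{16}$ & $k\approx q^{11}$ & $r\approx q^8$\\
local graph & $k$ & $\lambda\approx q^8$ & $\theta:=q^4[3]-1\approx q^6$\\
symp & $(q^4+1)[5]\approx q^8$ & $q\mu\approx q^7$ & $q^4-1$\\
$O^+(8,q)$ & $\mu\approx q^6$ & $\kappa\approx q^5$ & $q^3-1$\\
\bottomrule
\end{tabular}
\end{center}

\section{Sets With Many Edges}\label{sec:dense}

In this section and the next $q$ is large.
We write $a\ll b$, $b\gg a$ or $a=O(b)$ if $a\le Cb$ for an absolute constant $C$, and $o(\cdot)$ refers to $q\to\infty$.
For $S\subseteq X$ put
\[
 b(S)=\max_{p\in X}|S\cap N_0(p)|.
\]
A neighborhood $N_0(p)$ has $k$ points and valency $\lambda$.
We show that a set of at most $k$ points can come close to this valency only by being close to a neighborhood.

\begin{theorem}\label{thm:dense}
If $S\subseteq X$ and $|S|\le k$, then $e_0(S)\le\lambda|S|\big(b(S)/k+O(q^{-1/7})\big)$.
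\end{theorem}

The first lemma finds symps that meet $S$ in many points.
The second applies the first one again, in the dual geometry, to these symps.

\begin{lemma}\label{lem:heavy}
There is an absolute constant $c>0$ with the following property.
Let $S$ be a set of $s$ points with average valency $d$, where $d\ge4q^6$ and $cd^2/s\ge q^4$.
Then the symps $\Sigma$ with $|S\cap\Sigma|\ge cq^2d^2/s$ satisfy $\sum|S\cap\Sigma|^3\ge cq^2sd^2$.
\end{lemma}
\begin{proof}
For a set $T$ let $n(T)$ be the number of ordered non-adjacent pairs in $T$.
Let $P(T)$ be the number of induced paths $(y,x,z)$ in $T$.

For $x\in S$ put $d_x=|N_0(x)\cap S|$.
By Lemma \ref{lem:mix} for the local graph, at most $\lambda d_x^2/k+(\theta+1)d_x$ ordered pairs of neighbors of $x$ in $S$ are adjacent or equal.
As $\sum d_x^2\ge sd^2$ and $d\ge4q^6$, we obtain $P(S)\ge sd^2/2$.

We claim that every subset $T$ of a symp satisfies
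\[
 P(T)\le C\,n(T)\big(q^4+|T|/q^2\big)
\]
for an absolute constant $C$.
For $|T|\le4q^4$ this follows from $P(T)\le|T|\,n(T)$.
For $|T|>4q^4$, Lemma \ref{lem:mix} for the symp gives $n(T)\ge|T|^2/2$ and
\[
 P(T)\le\sum_{x\in T}|N_0(x)\cap T|^2\ll|T|^3/q^2+q^8|T|\ll|T|^2\big(|T|/q^2+q^4\big).
\]
This proves the claim.

By (E2) we have $P(S)=\sum_\Sigma P(S\cap\Sigma)$ and $\sum_\Sigma n(S\cap\Sigma)\le s^2$.
Take $c=1/(8C)$ and sum the claim over all symps.
The terms with $q^4$ contribute at most $sd^2/8$.
So do the remaining terms of the symps with $|S\cap\Sigma|<cq^2d^2/s$.
Hence the other symps satisfy $Cq^{-2}\sum|S\cap\Sigma|^3\ge sd^2/4$.
\end{proof}

\begin{lemma}\label{lem:apex}
If $S$ has at most $k$ points and average valency $d\ge q^{8-1/7}$, then $b(S)\ge q^{-13/7}k$.
\end{lemma}
\begin{proof}
Put $s=|S|$. Apply Lemma \ref{lem:heavy} and group the symps dyadically by $|S\cap\Sigma|$.
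We find a number $t$ and a family $\cF$ of symps with $t\le|S\cap\Sigma|<2t$ for all $\Sigma\in\cF$ such that
\[
 q^{7-2/7}\ll t\ll q^8,\qquad |\cF|\,t^3\gg q^2sd^2/\log q.
\]
By Lemma \ref{lem:mix}, $e_0(S\cap\Sigma)\gg t^2/q$ for each $\Sigma\in\cF$.
For each of the $sd$ ordered edges in $S$ let $w$ be the number of members of $\cF$ containing it.
Then $\sum w\gg|\cF|t^2/q$.
So the mean of $w$ is $\gg qd/(t\log q)\gg q^{6/7}/\log q$, and in particular at least $2$.
By the Cauchy--Schwarz inequality,
\[
 \sum w(w-1)\gg\frac{|\cF|^2t^4}{q^2sd}.
\]
By (E4), two symps with a common edge are adjacent and share fewer than $[5]^2\ll q^8$ ordered edges.
So the average valency $D$ of $\cF$ in the graph on symps satisfies $D\gg|\cF|t^4/(q^{10}sd)$. This gives
\[
 D\gg\frac{td}{q^8\log q}\gg\frac{q^{7-3/7}}{\log q},\qquad
 \frac{D^2}{|\cF|}\gg\frac{t^5}{q^{18}s\log q}\gg\frac{q^{6-10/7}}{\log q}.
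\]
Hence, by (E4), Lemma \ref{lem:heavy} applies to $\cF$.
It yields a point $p$ which lies in $n\gg q^{8-10/7}/\log q$ members of $\cF$.

Count the incidences between these $n$ symps and $S\setminus\{p\}$. By (E2),
\[
 n(t-1)\le[5]\,|S\cap N_0(p)|+s.
\]
The left-hand side is $\gg q^{15-12/7}/\log q$, while $s\ll q^{11}$.
Thus $|S\cap N_0(p)|\gg q^{11-12/7}/\log q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
As long as some point $p_i$ has at least $q^{-13/7}k$ neighbors in what is left of $S$, remove the set $S_i$ of these neighbors.
This stops after $j\le q^{13/7}$ steps with a remainder $R$.
By Lemma \ref{lem:apex}, $e_0(R)\le q^{8-1/7}|S|$.
By Lemma \ref{lem:mix} for the local graph at $p_i$,
\[
 e_0(S_i)\le|S_i|\big(\lambda\,b(S)/k+\theta\big).
\]
A point which is left after step $i$ is not adjacent to $p_i$.
So it is equal to $p_i$ or has at most $\mu$ neighbors in $S_i$.
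Hence at most $(j\mu+1)|S|\ll q^{8-1/7}|S|$ edges join different parts.
Adding the three bounds proves the theorem.
\end{proof}

\section{Non-Existence of Switchings}\label{sec:main}

Let $\Gamma$ be a strongly regular graph on $X$ with the parameters of $\Gamma_0$.
The symbols $N$ and $e$ now refer to $\Gamma$.
Let $H$ be the graph of the common edges of $\Gamma$ and $\Gamma_0$, and write $e_H$ for edge counts in $H$.

\begin{theorem}\label{thm:main}
There is a constant $q_0$ such that for $q\ge q_0$ each of the following implies $\Gamma\cong\Gamma_0$.
\begin{enumerate}
\item[(a)] At least a fraction $q^{-1/15}$ of the edges of $\Gamma_0$ are edges of $\Gamma$.
\item[(b)] The graphs $\Gamma$ and $\Gamma_0$ agree on a set of at least $q^{-1/8}v$ vertices.
\end{enumerate}
\end{theorem}

It suffices to consider a sequence of such graphs with $q\to\infty$ and to prove isomorphism for all but finitely many of them.
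Three lemmas improve the agreement step by step.
Each of them uses that two vertices with more than $\mu$ common neighbors are adjacent.

\begin{lemma}\label{lem:subset}
Assume (a) and put $\varepsilon=q^{-1/15}$.
Then there is a set $V$ of $\beta v$ points with $\beta\ge\varepsilon^2/6$ and $e_0(V)-e_H(V)=o(\beta^2vk)$.
\end{lemma}
\begin{proof}
Adjacency in this proof means adjacency in $\Gamma_0$.
Call a triangle \emph{broken} if exactly two of its edges lie in $H$.
The ends of its third edge have only $\mu$ common neighbors in $\Gamma$.
So at most a fraction $3\mu/\lambda\ll q^{-2}$ of all triangles are broken.

For non-adjacent $z,y$ let $M(z,y)$ be the set of their common neighbors.
Let $K(z,y)\subseteq M(z,y)$ be the set of their common $H$-neighbors. Put $\gamma=\varepsilon^2/4$ and
\[
 V_z=\{y: y\text{ is non-adjacent to }z\text{ and }|K(z,y)|\ge\gamma\mu\}.
\]
Counting $H$-paths of length $2$ by their middle vertex gives
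\[
 \sum_{z,y}|K(z,y)|\ge\varepsilon^2vk^2-(\lambda+1)vk.
\]
As $\mu(v-k-1)\le k^2$, the mean of $|K(z,y)|/\mu$ is at least $(1-o(1))\varepsilon^2$.
So the mean of $|V_z|$ is at least $\varepsilon^2v/3$, and at least $\varepsilon^2v/6$ points $z$ have $|V_z|\ge\varepsilon^2v/6$.

Consider the $v^2k$ triples $(z,y,y')$ with $y$ adjacent to $y'$.
Call such a triple \emph{bad} if $y,y'\in V_z$ and $yy'\notin H$.
Call it \emph{generic} if $z,y$ are non-adjacent and $y'$ is not in the symp through them.
This condition is symmetric in $y$ and $y'$ and fails for a fraction $O(q^{-4})$ of the triples.
By (E3), the common neighbors of a generic triple form a generator $G$ of $M(z,y)\cong O^+(8,q)$.

Choose a generic triple at random, and then two distinct points $u,u'$ of $G$ at random.
Given $z$ and $y$, the generator $G$ is uniformly distributed over one class by (E3).
So $(u,u')$ is a uniformly random edge of $M(z,y)$.
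Put $\alpha=|K(z,y)|/\mu$ and $\xi=|K(z,y)\cap G|/[4]$.
Then $\xi$ has mean $\alpha$, and by Lemma \ref{lem:mix} its second moment is at most $\alpha/[4]+\alpha^2+\alpha q^3/\kappa$.
So its variance is $\ll\alpha q^{-2}$.
By Chebyshev's inequality and symmetry, the following holds outside an event of probability $\ll q^{-2}/\gamma$:
if the triple is bad, then both $K(z,y)$ and $K(z,y')$ contain at least $\gamma[4]/2$ points of $G$.

For such a bad triple we have $u\in K(z,y)$ and $u'\in K(z,y')$ with probability $\gg\gamma^2$.
In that case $yu$, $uz$, $zu'$ and $u'y'$ are in $H$, but $yy'$ is not.
So one of the triangles $zuu'$, $yuu'$, $yu'y'$ is broken.
Indeed, otherwise they give in turn that $uu'$, $yu'$ and $yy'$ are in $H$.
None of the three triangles lies on a line, so by (E5) each is uniformly distributed among the triangles not on a line.
These are almost all triangles, so each of the three is broken with probability $\ll q^{-2}$.

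Hence there are $\ll q^{-2}\gamma^{-2}v^2k$ bad triples.
One of the points $z$ with $|V_z|\ge\varepsilon^2v/6$ therefore has $e_0(V_z)-e_H(V_z)\ll q^{-2}\varepsilon^{-6}vk$.
As $q^{-2}\varepsilon^{-10}=o(1)$, we can take $V=V_z$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $V$ be a set of $\beta v$ points with $\beta q^{1/7}\to\infty$ and $e_0(V)-e_H(V)=o(\beta^2vk)$.
Then some permutation of $X$ maps all but $o(vk)$ edges of $\Gamma$ to edges of $\Gamma_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mix}, $e_H(V)=(1+o(1))\beta^2vk$.
Put $S_y=N(y)\cap V$.
Each edge of $H$ inside $V$ lies in $\lambda$ of the sets $S_y$, so $\sum_ye_0(S_y)\ge\lambda e_H(V)$.
As $\sum_y|S_y|=\beta vk$, Theorem \ref{thm:dense} gives
\[
 \sum_y|S_y|\,b(S_y)\ge(1-o(1))\beta^2k^2v.
\]
On the other hand $b(S_y)\le|S_y|$, and $\sum_y(|S_y|-\beta k)^2=o(\beta^2k^2v)$ by Lemma \ref{lem:mix} for $\Gamma$.
So for all but $o(v)$ vertices $y$ there is a point $\phi(y)$ such that, uniformly in $y$, both $S_y$ and $S_y\cap N_0(\phi(y))$ have size $(1+o(1))\beta k$.

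Two sets $S_y$ share at most $\lambda$ points, and $\lambda=o(\beta^2k)$.
So no point has $\lceil4/\beta\rceil$ preimages under $\phi$, as it would then have more than $k$ neighbors.
By Lemma \ref{lem:mix}, only $O(q^{-4}v/\beta)$ points have more than $(1+1/q)\beta k$ neighbors in $V$.
We discard their $o(v)$ preimages.
Now $\phi$ is injective, since a point with two preimages would have $(2-o(1))\beta k$ neighbors in $V$.

For $p=\phi(y)$ put $T_p=N_0(p)\cap V$ and $R_p=T_p\setminus N(y)$.
Then $|T_p|=(1+o(1))\beta k$ and $|R_p|=o(\beta k)$.
By Lemma \ref{lem:mix} for the local graph at $p$ and by Markov's inequality, all but $o(k)$ points $p'\in N_0(p)$ satisfy
\[
 |N_0(p')\cap T_p|\ge0.9\beta\lambda,\qquad |N_0(p')\cap R_p|\le0.1\beta\lambda.
\]
So all but $o(vk)$ edges of $\Gamma_0$ have the form $\phi(y)\phi(y')$ and satisfy these inequalities in both directions.
For such an edge, $y$ and $y'$ have at least $0.7\beta\lambda>\mu$ common neighbors in $\Gamma$, so they are adjacent in $\Gamma$.
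Both graphs have the same number of edges, so any permutation extending $\phi$ is as required.
\end{proof}

\begin{lemma}\label{lem:exact}
If $\Gamma$ and $\Gamma_0$ differ in $o(vk)$ edges, then $\Gamma\cong\Gamma_0$ for large $q$.
\end{lemma}
\begin{proof}
Relabel $\Gamma$ such that $H$ has as many edges as possible.
Let $D_0=\Gamma_0-H$ and $D=\Gamma-H$.
Each vertex has the same valency in $D_0$ and in $D$.
Let $B$ be the set of vertices for which this valency is at least $k/4$, and let $B'=X\setminus B$.
Then $|B|=o(v)$, so $e(B)$ and $e_0(B)$ are $o(|B|k)$ by Lemma \ref{lem:mix}.

We first bound $E=e_{D_0}(B')$.
For $x\in B'$ let $T_x$ be the set of $D_0$-neighbors of $x$, and let $T_x'=T_x\cap B'$.
If $xy$ is an edge of $D_0$ inside $B'$, then at least $\lambda-\mu$ points of $N_0(x)\cap N_0(y)$ lie in $T_x\cup T_y$.
With Lemma \ref{lem:mix} for the local graphs we obtain
\[
 \frac{\lambda-\mu}{2}E\le\sum_{x\in B'}e_0(T_x',T_x)\le\sum_{x\in B'}\Big(\frac\lambda4|T_x'|+\theta|T_x|\Big)\le\frac\lambda4E+\theta(E+|B|k).
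\]
Thus $E\ll q^{-2}|B|k$. If $B$ is empty, then $\Gamma=\Gamma_0$. So suppose that $B$ is not empty.

Comparing valencies gives $e_D(B')-e_D(B)=e_{D_0}(B')-e_{D_0}(B)$.
Hence $e_D(B')=o(|B|k)$.
Count the triangles of $\Gamma$ with one vertex in $B$ and the opposite edge in $D$, according to whether this edge meets $B$. We get
\[
 \sum_{y\in B}e_D(N(y))\le\lambda e_D(B')+2\lambda e(B)=o(|B|k\lambda).
\]
Since $e_0(N(y))\ge k\lambda-e_D(N(y))$, Theorem \ref{thm:dense} gives
\[
 \sum_{y\in B}\big(k-b(N(y))\big)=o(|B|k).
\]
In particular, all but $o(|B|)$ vertices $y\in B$ have $b(N(y))\ge0.9k$.
For these choose $\phi(y)$ with $|N(y)\cap N_0(\phi(y))|=b(N(y))$.
Two vertices of $\Gamma$ have at most $\lambda=o(k)$ common neighbors, so $\phi$ is injective.
Also $\phi(y)\in B$, since otherwise $y$ and $\phi(y)$ would be distinct vertices with at least $0.65k$ common neighbors in $\Gamma$.

Extend $\phi$ to a permutation of $X$ which fixes each point of $B'$.
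We count the edges of $\Gamma$ which $\phi$ does not map to edges of $\Gamma_0$.
There are at most $e_D(B')$ inside $B'$, at most $e(B)$ inside $B$, and $o(|B|k)$ between $B$ and $B'$ by the last display.
The total is $o(|B|k)$.
But $D$ has at least $|B|k/8$ edges, which contradicts the choice of the labeling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis of Lemma \ref{lem:spread} holds in case (b) directly, and in case (a) by Lemma \ref{lem:subset}, because $2/15<1/7$.
Lemmas \ref{lem:spread} and \ref{lem:exact} now give $\Gamma\cong\Gamma_0$.
\end{proof}

\section{Characterization by One Neighborhood}\label{sec:local}

In this section $q$ is an arbitrary prime power.

\begin{theorem}\label{thm:local}
Let $\Gamma$ be a strongly regular graph with the parameters of $\Gamma_0$.
If the local graph at one vertex $p$ is isomorphic to the local graph of $\Gamma_0$, then $\Gamma\cong\Gamma_0$.
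\end{theorem}

By (E1), $N(p)$ is a disjoint union of cliques $T_\chi$ of size $q$, one for each $\chi\in\Delta$.
Let $Z$ be the set of vertices non-adjacent to $p$.
Two vertices of $T_\chi$ already have $q-1+qk_1=\lambda$ common neighbors outside $Z$.
So each $y\in Z$ has at most one neighbor in $T_\chi$, which we denote by $y(\chi)$.
In this way $y$ becomes a function on a set $S_y\subseteq\Delta$ of size $\mu$.
Let $a(y,y')$ be the number of $\chi\in S_y\cap S_{y'}$ with $y(\chi)=y'(\chi)$, and let $A$ be the adjacency matrix of $\Gamma$.

\begin{lemma}\label{lem:gram}
The characteristic vector of $S_y$ is a constant plus an $r_1$-eigenvector of $\Delta$. For all $y,y'\in Z$,
\begin{equation}\label{eq:gram}
 a(y,y')=\frac{[3]}{[4]}\,|S_y\cap S_{y'}|+q^3(A+mI)_{yy'}.
\end{equation}
\end{lemma}
\begin{proof}
The matrix $A+mI$ is positive semidefinite of rank $f+1$.
Let $Q$ be its principal submatrix on $\{p\}\cup N(p)$.
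On $N(p)$ it equals $(A_\Delta+I)\otimes J_q+q^3I$, where $J_q$ is the all-ones matrix.
So $Q$ has the following orthogonal invariant subspaces.
\begin{enumerate}
\item[(i)] The functions that are constant on $N(p)$ and arbitrary at $p$. Here $Q$ is nonsingular, as $m(\lambda+m)-k=mq^3[4]\neq0$.
\item[(ii)] The functions on $N(p)$ with sum zero on each $T_\chi$. The eigenvalue is $q^3$.
\item[(iii)] The lifts of the $r_1$-eigenvectors of $\Delta$. The eigenvalue is $q^3[4]$.
\item[(iv)] The lifts of the $(-q^2-1)$-eigenvectors of $\Delta$. The eigenvalue is $0$.
\end{enumerate}
Hence $Q$ has rank $2+(q-1)v_1+f_1=f+1$.
Let $\nu_y$ be the characteristic vector of $N(y)\cap N(p)$.
As $Q$ has the same rank as $A+mI$, the vector $\nu_y$ lies in the image of $Q$, and $(A+mI)_{yy'}=\nu_y^TQ^+\nu_{y'}$ for the pseudoinverse $Q^+$.
So $\nu_y$ has no component in (iv), which is the first assertion.

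The component of $\nu_y$ in (i) does not depend on $y$.
Write $a=a(y,y')$ and $s=|S_y\cap S_{y'}|$.
The components of $\nu_y$ and $\nu_{y'}$ in (ii) have inner product $a-s/q$.
Those in (iii) have inner product $s/q$ up to an additive constant.
As $\frac1q\big(1-\frac1{[4]}\big)=\frac{[3]}{[4]}$, this proves \eqref{eq:gram} up to an additive constant.
The case $y=y'$ shows that the constant is $0$.
\end{proof}

\begin{lemma}\label{lem:symp}
Each set $S_y$ equals $\Delta_x$ for some singular point $x$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:gram} and \ref{lem:mix}(ii), $S_y$ is regular of valency $r_1+[4]=\kappa$.
Fix $\chi\in S_y$ and let $R$ be the set of its neighbors in $S_y$.
By Lemma \ref{lem:mix}(ii) for the local graph of $\Delta$, the average valency of $R$ is at most
\[
 q^4+q^3-1+q[5]\,\kappa/k_1=\kappa-1-q^5.
\]
So at least $\kappa q^5=q^6\mu_1$ edges join $R$ to the $\mu-1-\kappa=q^6$ vertices of $S_y$ non-adjacent to $\chi$.
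Each of these vertices has at most $\mu_1$ neighbors in $R$, so it has exactly $\mu_1$.
Hence $S_y$ is convex. Now use Lemma \ref{lem:convex} and $|S_y|=\mu=|\Delta_x|$.
\end{proof}

Put $Z_x=\{y\in Z:S_y=\Delta_x\}$.
Let $\chi,\chi'\in\Delta_x$ be non-adjacent.
A vertex of $T_\chi$ and a vertex of $T_{\chi'}$ have $\mu-1-q\mu_1=q^6$ common neighbors in $Z$, and all of them lie in $Z_x$.
So $|Z_x|=q^8$, and each vertex of $T_\chi$ has $q^7$ neighbors in $Z_x$.
By \eqref{eq:gram}, distinct vertices of $Z_x$ are distinct functions.

\begin{lemma}\label{lem:words}
For a solid $G=\Delta_U$ the set $C_G$ of restrictions to $G$ of the members of $Z_x$ is the same for all points $x\subseteq U$.
It has $q^4$ elements, and any two of them agree in exactly $[3]$ positions.
\end{lemma}
\begin{proof}
Let $x,x'$ be distinct points of $U$ and let $y\in Z_x$.
By \eqref{eq:gram}, $a(y,y')\in\{[3],[4]\}$ for all $y'\in Z_{x'}$.
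The sum of these $q^8$ numbers is $[4]q^7$.
So exactly $q^4$ members of $Z_{x'}$ agree with $y$ on $G$.
The same holds with $x$ and $x'$ interchanged, and all assertions follow.
\end{proof}

\begin{lemma}\label{lem:opposite}
If $G,G'\in\cG_x$ are disjoint, then restriction is a bijection $Z_x\to C_G\times C_{G'}$.
Two distinct members of $C_G$ agree exactly on a plane of $G$.
\end{lemma}
\begin{proof}
Let $y,y'\in Z_x$ be distinct and let $F\subsetneq\Delta_x$ be the set on which they agree.
Let $\cG$ be the set of members of $\cG_x$ contained in $F$, and suppose that $\cG$ is not empty.
By Lemma \ref{lem:words}, the other members of $\cG_x$ meet $F$ in $[3]$ points.
By \eqref{eq:gram}, $|F|=m[3]+q^3A_{yy'}$.
Each point of $\Delta_x$ lies in $[4]$ of the $\mu$ members of $\cG_x$, so a double count gives $|\cG|=[4]A_{yy'}$.
Thus $A_{yy'}=1$ and $|\cG|=[4]$.

Let $L$ be the incidence matrix of $\Delta_x$ versus $\cG_x$, and let $A'$ be the adjacency matrix of the graph on $\cG_x$.
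Then $L^TL=[4]I+(q+1)A'$ vanishes on the $(-q^2-1)$-eigenspace of $A'$.
As $L^T1_F=[3]\mathbf{1}+q^31_{\cG}$, the vector $1_{\cG}$ is a constant plus a $(q^3-1)$-eigenvector.
By Lemma \ref{lem:mix}(ii), $\cG$ has valency $q^3-1+[3]=[4]-1$, so it is a clique.
In particular $y$ and $y'$ do not agree on two disjoint members of $\cG_x$.
So the restriction map is injective, and it is bijective since both sides have $q^8$ elements.

A clique of size $[4]$ in $x^\perp/x$ is a generator.
So there is a generator $\chi$ of $O^+(10,q)$ with $\cG=\{\Delta_U:x\subseteq U\subseteq\chi,\ \dim U=2\}$.
If $\chi\notin\Delta$, then $\chi$ meets every member of $\Delta_x$ in even dimension, and we get the contradiction $F=\Delta_x$.
So $\chi\in\Delta_x$, and $F$ contains $\chi$ and its $\kappa$ neighbors in $\Delta_x$.
As $|F|=1+\kappa$, the set $F$ is the tangent hyperplane of $\Delta_x$ at $\chi$.

Finally, by the bijection, two distinct members of $C_G$ are the restrictions of some $y,y'\in Z_x$ which agree on a solid disjoint from $G$.
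So they agree on the intersection of $G$ with a tangent hyperplane, which is a plane.
\end{proof}

Call a function $\sigma$ on $\Delta$ with $\sigma(\chi)\in T_\chi$ \emph{flat} if on each line of $\Delta$ it coincides with some member of $Z$.
Let $\cS$ be the set of flat functions.
Two members of $Z$ defined on a line restrict to members of $C_G$ for a solid $G$ through this line.
So by Lemma \ref{lem:opposite}, two flat functions agree in one or all points of each line.

\begin{lemma}\label{lem:glue}
Let $x_0,x_1$ be singular points with $x_0\not\perp x_1$.
Any $y_0\in Z_{x_0}$ and $y_1\in Z_{x_1}$ have a common flat extension.
\end{lemma}
\begin{proof}
Let $\mathcal{O}$ be the set of singular points in $x_0^\perp\cap x_1^\perp$.
For $x\in\mathcal{O}$ the solids $\Delta_x\cap\Delta_{x_0}$ and $\Delta_x\cap\Delta_{x_1}$ are disjoint.
By Lemma \ref{lem:opposite} there is a unique $y_x\in Z_x$ which agrees with $y_0$ on the first and with $y_1$ on the second.

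Let $x,x'\in\mathcal{O}$ be distinct and perpendicular.
Then $y_x$ and $y_{x'}$ agree on the two disjoint lines $\Delta_x\cap\Delta_{x'}\cap\Delta_{x_i}$ for $i=0,1$.
These do not lie in a plane, so $y_x$ and $y_{x'}$ agree on the whole solid $\Delta_x\cap\Delta_{x'}$.
Hence the functions $y_x$ are pairwise compatible.

Every totally singular $3$-space contains a point of $\mathcal{O}$.
So every line of $\Delta$ lies in $\Delta_x$ for some $x\in\mathcal{O}$.
The union of the $y_x$ is therefore a flat function, and it extends $y_0$ and $y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemmas \ref{lem:shult} and \ref{lem:span}, distinct $\sigma,\sigma'\in\cS$ agree exactly on the vertices in a unique hyperplane of $W$.
We regard it as a point $\delta(\sigma,\sigma')$ of $\PG(W^*)$.
By Lemma \ref{lem:span}, for distinct $\sigma,\sigma',\sigma''$ we have
\begin{equation}\label{eq:triangle}
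 \delta(\sigma,\sigma'')\in\langle\delta(\sigma,\sigma'),\delta(\sigma',\sigma'')\rangle.
\end{equation}
Fix $\sigma$ and a point $\omega$ of $\PG(W^*)$.
By \eqref{eq:triangle}, $\sigma$ and the functions $\sigma'$ with $\delta(\sigma,\sigma')=\omega$ take pairwise different values at any vertex outside the hyperplane $\omega$.
So there are at most $q-1$ such $\sigma'$, and $|\cS|\le q^{16}$.
Lemma \ref{lem:glue} provides $q^{16}$ flat functions for any choice of $x_0$.
Hence equality holds throughout, and for each $x$ the set $Z_x$ is the set of restrictions of $\cS$ to $\Delta_x$.

We make $\cS\cup\PG(W^*)$ into a linear space.
Its lines are the lines of $\PG(W^*)$ and the sets $\{\sigma,\omega\}\cup\{\sigma':\delta(\sigma,\sigma')=\omega\}$.
All lines have $q+1$ points.
For $\sigma\in\cS$ and a line $\ell$ of $\PG(W^*)$, the set $\{\sigma\}\cup\ell\cup\{\sigma':\delta(\sigma,\sigma')\in\ell\}$ is a subspace by \eqref{eq:triangle}.
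It has $q^2+q+1$ points, so it is a projective plane.
Thus every triangle lies in a projective plane, and by the Veblen--Young theorem we have a projective space with hyperplane $\PG(W^*)$.
So we may identify $\cS$ with $W^*$ such that $\delta(\sigma,\sigma')=\langle\sigma-\sigma'\rangle$.

Now $\sigma(\chi)=\sigma'(\chi)$ if and only if the linear form $\sigma-\sigma'$ vanishes on $\chi$.
This identifies $T_\chi$ with the dual of the $1$-space $\chi$ of $W$, and $Z_x$ with the set of restrictions of linear forms to $\Delta_x$.
A vertex of $Z$ is adjacent to its restrictions in $N(p)$, and \eqref{eq:gram} determines the edges inside $Z$.
This description does not depend on $\Gamma$.
It applies to $\Gamma_0$ as well, so $\Gamma\cong\Gamma_0$.
\end{proof}

\begin{cor}
For every $q$, a switching of $\Gamma_0$ on a set $Y$ is isomorphic to $\Gamma_0$ if $Y$ lies in a symp or if $|Y|<v/(k+1)$.
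\end{cor}
\begin{proof}
In both cases there is a point $p\notin Y$ without neighbors in $Y$. In the first case this follows by counting with (E3).
The switching does not change the local graph at $p$.
\end{proof}

\section{A Switching for the Half-Spin Graph}\label{sec:spin}

Theorem \ref{thm:main} has no analogue for $\Delta$.
The following construction is modeled on the twisted Grassmann graphs \cite{DK}, with a triality in place of a polarity.

Fix a singular point $z$ and put $Y=\Delta_z$.
We view $Y$ as one class of generators of $z^\perp/z\cong O^+(8,q)$.
Let $Y^-$ be the other class and let $Y'$ be the point set of $z^\perp/z$.
For $\chi\in\Delta\setminus Y$ put $\bar\chi=\langle z,\chi\cap z^\perp\rangle/z\in Y^-$.
Then $\chi$ is adjacent to the members of $Y$ which meet $\bar\chi$ in a plane.
Let $\Delta'$ arise from $\Delta$ by replacing $Y$ by the collinearity graph on $Y'$ and joining each $\chi\notin Y$ to the points of $\bar\chi$.
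Notice that $|Y'|=|Y|=v_1/(q^4+1)$.

\begin{theorem}\label{thm:spin}
For every $q$ the graph $\Delta'$ is strongly regular with the parameters of $\Delta$ and is not isomorphic to $\Delta$.
\end{theorem}
\begin{proof}
The fibers of $\chi\mapsto\bar\chi$ are cliques of size $q^4$.
For a line $\ell$ of $\bar\chi$ let $\chi(\ell)$ be the $2$-space of $\chi\cap z^\perp$ above it.
Vertices $\chi,\psi$ in different fibers are adjacent if and only if $\bar\chi\cap\bar\psi$ is a line $\ell$ and $\chi(\ell)=\psi(\ell)$.

Let $A_Y$, $A_-$ and $C$ be the adjacency matrices on $Y$, $Y^-$ and $\Delta\setminus Y$, where members of $Y^-$ are adjacent if they meet in a line.
Let $L$ be the incidence matrix of $Y$ versus $Y^-$, and let $R$ be the $0/1$-matrix of $\chi\mapsto\bar\chi$.
Then $RR^T=q^4I$ and $RC=C_-R$ with $C_-=(q^4-1)I+q^2A_-$. So
\[
 A_\Delta=\begin{pmatrix}A_Y&LR\\R^TL^T&C\end{pmatrix},\qquad
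 A_\Delta^2=\begin{pmatrix}A_Y^2+q^4LL^T&(A_YL+LC_-)R\\ R^T(A_YL+LC_-)^T&R^TL^TLR+C^2\end{pmatrix}.
\]
As $R$ has full row rank, the top blocks of the equation for a strongly regular graph are identities between $A_Y$, $L$ and $A_-$.
By triality they remain true when $Y$ is replaced by $Y'$.
The bottom right block does not change, since $L^TL=[4]I+(q+1)A_-$ for both $Y$ and $Y'$.
So $\Delta'$ has the parameters of $\Delta$.

In $\Delta$ every edge has a common neighbor $w$ which is adjacent to all other common neighbors: take a third point of its line.
Suppose that an edge $u\chi$ of $\Delta'$ with $u\in Y'$ and $\chi\notin Y'$ has such a vertex $w$.
Then $w$ is equal or adjacent to every vertex in the fiber of $\chi$.
So $w$ is a point of $\bar\chi$ or lies in this fiber.
Choose a line $\ell$ of $\bar\chi$ through $u$ with $w\notin\ell$ in the first case and $w(\ell)\ne\chi(\ell)$ in the second.
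A neighbor $\psi$ of $\chi$ with $\bar\chi\cap\bar\psi=\ell$ is adjacent to $u$ but not to $w$, a contradiction.
\end{proof}

\section{Open Problems}\label{sec:open}

For large $q$, a second graph with the parameters of $\Gamma_0$ would share almost no edges with $\Gamma_0$ under any labeling, and none of its local graphs would be classical.

\begin{question}
Is $\Gamma_0$ determined by its parameters?
\end{question}

Theorem \ref{thm:local} uses the structure of $\Delta$ in Lemma \ref{lem:symp} and afterwards.
A next step would be to weaken its hypothesis.

\begin{question}
Does Theorem \ref{thm:local} hold if one local graph is only assumed to be a $q$-clique extension of some graph?
\end{question}

The exponents in Theorem \ref{thm:main} are not optimized, and the proof says nothing for small $q$.

\begin{question}
Is it true for every $q$ that a cospectral graph containing half of the edges of $\Gamma_0$ is isomorphic to $\Gamma_0$?
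Does the same hold for the distance-regular graph $E_{7,7}(q)$?
\end{question}

\end{document}
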